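\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\ir}{\mathrm{i}}
\newcommand{\eE}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Oc}{\mathcal{O}}

\title{\bf Multi-point boundary correlators and fusion\\ for critical dense polymers on the cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study critical dense polymers on a semi-infinite cylinder of perimeter $n$, with a fugacity $\alpha>0$ for the non-contractible loops. Morin-Duchesne and Jacobsen computed the boundary correlators with two entry points carrying one or two legs each. We treat any number of entry points, any number of legs and any planar way of joining them. At finite $n$, every such correlator is shown to equal an explicit Coulomb gas sum. As $n\to\infty$, it behaves as $n^{p_1/8}$ times a polynomial in $\log n$, where $p_1$ counts the entry points with an odd number of legs. The coefficients are Coulomb gas integrals with exact amplitudes, and they satisfy logarithmic null-vector equations.

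The asymptotics rest on a fusion formula: at leading order, an entry point with $d$ legs is a linear combination of Temperley-Lieb diagrams acting on an entry point with one or two legs, with coefficients that depend only on $d$. In particular, nested arcs do not produce an infinite family of new logarithmic scaling functions, a possibility that had been left open.
\end{abstract}

\noindent Keywords: dense polymers, boundary correlation functions, Coulomb gas, logarithmic conformal field theory

\tableofcontents

\section{Introduction}

The long-distance behaviour of a critical lattice model in two dimensions is expected to be governed by a conformal field theory \cite{BPZ}. For models of loops and polymers, the generator of dilations may have Jordan cells, and logarithms then accompany the usual power laws \cite{Gur}. Fields of equal weight mix in such theories, which makes it hard to tell how many independent logarithmic fields a given model contains. Exact lattice calculations give a direct way to find out.

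Critical dense polymers \cite{PR} are well suited to this purpose. The model has central charge $c=-2$, and its lowest boundary weights are $\Delta_{1,2}=-\frac18$ and $\Delta_{1,1}=\Delta_{1,3}=0$. After a study of the strip \cite{MDJ18}, Morin-Duchesne and Jacobsen \cite{MDJ} considered a semi-infinite cylinder whose boundary is decorated with simple arcs, except at two entry points from which one or two long arcs emerge. They obtained the correlators at finite size, found their asymptotics and matched them with conformal predictions. Their analysis raised three questions. First, each number of nested arcs passing around the back of the cylinder might define a new logarithmic field of weight zero. Second, the two ends of a double arc had to be placed in different Virasoro modules, with no clear reason for the asymmetry. Third, some structure constants of the boundary fields depended on the bulk parameter $\alpha$. To settle the first two, they proposed computing correlators with more legs and more entry points.

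Several related results are known in the equivalent language of spanning trees. Kenyon and Wilson \cite{KW} computed boundary connection probabilities on planar graphs. For a simply connected domain, Liu, Peltola and Wu \cite{LPW} expressed the scaling limits of the Peano curves and of their crossing probabilities through Coulomb gas integrals, and found the logarithm that appears when two marked points merge. Those theorems concern curves and ratios of partition functions with the same marked points, in which the amplitudes studied here cancel. Fused tree branches, which belong to the other edge of the Kac table, are treated in \cite{KLPR}. Izyurov and Khristoforov \cite{IK} related discrete Laplacian determinants with mixed boundary conditions and punctures to zeta-regularised determinants. In the continuum, the screening method \cite{DF,Dub} has been used to solve the radial null-vector equations \cite{Zh}. Our algebraic tools are twisted periodic versions of ideas from the theory of electrical networks, namely Lam's concordant subsets and elementary generators \cite{Lam}, and the Lagrangian property found in \cite{CGS,BGKT}. We prove the versions that we need.

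In this paper, we remove the restrictions of \cite{MDJ} on the number of entry points, on the number of legs and on the way the legs are joined. There are three main results.
\begin{itemize}
\item[(i)] The correlator of an arbitrary link state is the finite sum \eqref{exact}, which takes the factorised form \eqref{fact}.
\item[(ii)] For any number of single and double entry points, its asymptotics are given by \eqref{asy}, including the amplitude and all the powers of $\log n$.
\item[(iii)] Entry points with more legs reduce to single and double ones through the fusion formula \eqref{fusion}.
\end{itemize}
No assumption of conformal invariance enters the derivations.

The paper is organised as follows. Section~\ref{s2} defines the correlators and a determinantal pairing on link states. Section~\ref{s3} derives the finite-size formulas. Their asymptotics are obtained in Section~\ref{s4} for single and double entry points, and in Section~\ref{s5} in general. Section~\ref{s6} establishes the null-vector equations. In Section~\ref{s7}, we compute the first fusion coefficients and return to the three questions above. Section~\ref{s8} contains concluding remarks.

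\section{Dense polymers and periodic link states}\label{s2}

\subsection{The model and its correlators}

The lattice is a cylinder of height $m$ and even perimeter $n=2M$. Each face is covered by one of the two tiles made of two non-crossing quarter-circles. Contractible loops have weight zero, and non-contractible loops have weight
\begin{equation}
\alpha=2\cos\tfrac\phi2>0 .
\end{equation}
We take $\phi\in[0,\pi)$ for $\alpha\le2$ and $\phi$ imaginary for $\alpha\ge2$.

\paragraph{Link states.} A link state on $2N$ nodes is a non-crossing pairing of $\Z$ that is invariant under translation by $2N$. Its arcs are written $(i,j)$ with $i<j$, and an arc is \emph{simple} if $j=i+1$. The Temperley-Lieb generator $e_j$ joins the partners of $j$ and $j+1$ and creates the arc $(j,j+1)$. It gives zero if $(j,j+1)$ is already an arc, and a factor $\alpha$ if $(j+1,j+2N)$ is an arc. The \emph{cap} $c_j$ is $e_j$ followed by the removal of the nodes $j$ and $j+1$. The Gram product $v\cdot v'$ is the weight of the loops formed by gluing $v$ to $v'$. It satisfies $(e_jv)\cdot v'=v\cdot(e_jv')$.

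\paragraph{Correlators.} Let $v_0$ be the state with the arcs $(1,2),(3,4),\dots,(n-1,n)$, and let $T$ be the transfer matrix, the sum over all rows of $n$ tiles. For a link state $v$ on $n$ nodes, we define
\begin{equation}
C(v)=\lim_{m\to\infty}\frac{v\cdot T^mv_0}{v_0\cdot T^mv_0}.
\end{equation}
We use two known properties of $T$ \cite{PRV,MDJ}. It commutes with $H=\sum_{j=1}^ne_j$, and its terms include $\Omega$, $\Omega^{-1}$ and each $\Omega e_j$, where $\Omega$ is the translation by one node.

\paragraph{Entry points.} Choose nodes $y_1<\dots<y_{2N}<y_1+n$ with odd consecutive differences, and set $y_{r+2N}=y_r+n$. We call them \emph{legs}. The other nodes are paired by simple arcs, and the legs are joined according to a link state $\sigma$ on $2N$ nodes. The resulting correlator is denoted by $C_\sigma$ and is extended linearly in $\sigma$.

For the asymptotics, the legs are grouped into $p$ \emph{entry points}. The $i$-th one consists of the $d_i$ nodes $x_i+1,\dots,x_i+d_i$, and we write $\tau_i=x_i/n$. We denote by $p_1$ and $p_2$ the numbers of entry points with $d_i$ odd and even. The limit $n\to\infty$ is taken with $\alpha$, $\sigma$ and the $d_i$ fixed. All estimates are uniform when the $\tau_i$ stay a fixed distance apart modulo $1$, and $\epsilon$ denotes an arbitrary positive number.

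\subsection{A determinantal pairing}

The \emph{gap} $r$ is the interval between the nodes $r$ and $r+1$. The \emph{face} $F_a$ of an arc $a$ of $\sigma$ is the set of gaps that lie under $a$ and under no shorter arc. The gaps that lie under no arc form the \emph{outer face}, which is never empty. If $k$ is an outer gap, the nodes $k+1,\dots,k+2N$ are paired among themselves by $N$ arcs. A \emph{transversal} is a set $I$ consisting of one gap from each of their faces.

A \emph{column} is a function on the gaps satisfying
\begin{equation}\label{qp}
f(r+2N)=(-1)^{N-1}\eE^{\ir\phi}f(r).
\end{equation}
A function of finite support is identified with the column obtained by summing its translates with the weights dictated by \eqref{qp}. For $N$ columns, we define
\begin{equation}\label{pair}
\langle\sigma|f_1,\dots,f_N\rangle=\eE^{-\ir\phi k/2}\sum_{I}\det\big(f_b(r)\big)_{r\in I,\;1\le b\le N},
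\end{equation}
with the rows in increasing order. Replacing the first row $r$ by a last row $r+2N$ multiplies a determinant by $\eE^{\ir\phi}$. Moving $k$ to a later outer gap $k'$ does this $(k'-k)/2$ times, so \eqref{pair} is independent of $k$.

\paragraph{Action of the generators.} Set $u_j=\delta_{j-1}+\delta_{j+1}$ and $E_jf=f(j)\,u_j$. We claim that
\begin{equation}\label{act}
\langle e_j\sigma|f_1,\dots,f_N\rangle=\sum_{b=1}^N\langle\sigma|f_1,\dots,E_jf_b,\dots,f_N\rangle .
\end{equation}
The right side is a sum over the transversals of $\sigma$ in which a row $j-1$ or $j+1$, modulo $2N$, is replaced by the neighbouring row $j$.

Suppose first that $\sigma$ has an outer gap $k$ with $k<j<k+2N$. If $(j,j+1)$ is an arc, every transversal contains $j$, and both sides vanish. Otherwise the gaps $j-1,j,j+1$ belong to three different faces $G_-,G_0,G_+$. In $e_j\sigma$, these are replaced by $\{j\}$, $G_0\setminus\{j\}$ and $G_-\cup G_+$, and $k$ remains outer. A transversal of $e_j\sigma$ therefore contains $j$, and exactly one of the moves $j\to j\pm1$ turns it into a transversal of $\sigma$. Indeed, if $G_\pm$ are both inner faces, the move must go to the empty one, and if one of them is outer, it must go to the other. Every transversal of $\sigma$ that avoids $j$, with a chosen element $j\pm1$, arises once in this way. This proves \eqref{act} in this case.

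If there is no such $k$, then $j$ is the only outer gap modulo $2N$, and $(j+1,j+2N)$ is an arc. We have $e_j\sigma=\alpha\sigma'$, where this arc is replaced by $(j+2N,j+2N+1)$. Using $k=j+1$, write $\langle\sigma'|f\rangle=\eE^{-\ir\phi(j+1)/2}D$. On the right side of \eqref{act} we use $k=j$. The moves $j+2N-1\to j+2N$ and $j+1\to j$ contribute $\eE^{-\ir\phi j/2}D$ and $\eE^{-\ir\phi j/2}\eE^{-\ir\phi}D$. Their sum is $\alpha\langle\sigma'|f\rangle$, as required.

Since $E_j$ has rank one, \eqref{act} is equivalent to
\begin{equation}\label{group}
\big\langle(1+te_j)\sigma\big|f_1,\dots,f_N\big\rangle=\big\langle\sigma\big|(1+tE_j)f_1,\dots,(1+tE_j)f_N\big\rangle .
\end{equation}
These operators are invertible because $e_j^2=0$ and $E_j^2=0$.

\paragraph{Action of the caps.} Suppose that $N\ge2$, $f_1=u_j$ and $f_b(j)=0$ for $b\ge2$. By \eqref{act}, the pairing equals $\langle e_j\sigma|\delta_j,f_2,\dots,f_N\rangle$. Expanding along the first column gives a sign for each row to the right of $j$, and we find
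\begin{equation}\label{cap}
\langle\sigma|u_j,f_2,\dots,f_N\rangle=(-1)^{N-1}\langle c_j\sigma|\partial_jf_2,\dots,\partial_jf_N\rangle .
\end{equation}
Here $\partial_jf$ is the column on $2N-2$ gaps given, within one period, by
\begin{equation}\label{del}
\partial_jf(r)=\begin{cases}f(r)&r<j-1,\\ f(j-1)-f(j+1)&r=j-1,\\ -f(r+2)&r>j-1.\end{cases}
\end{equation}

\section{Lattice correlators for arbitrary link states}\label{s3}

\subsection{Closed-form expression in the limit $m\to\infty$}

The matrix of $H$ in the link state basis is non-negative. It is also irreducible. Indeed, any state is brought to $v_0$ or to its translate by creating the missing simple arcs one at a time. Conversely, a state with a non-simple arc contains two arcs $(i,l)$ and $(i+1,i+2)$. It is the image under $e_{i+1}$ of the state containing $(i,i+1)$ and $(i+2,l)$ instead, whose total arc length is smaller. By induction, every state is reached from $v_0$.

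The entries of $T^2$ dominate those of a positive multiple of $1+H$, so $T$ is primitive. Let $w$ be its Perron vector. Then $C(v)=(v\cdot w)/(v_0\cdot w)$, where the denominator is positive because $v_0\cdot\Omega v_0=\alpha$. As $H$ commutes with $T$, $w$ is also the Perron vector of $H$. It follows that $C$ is the left Perron eigenvector of $H$, normalised by $C(v_0)=1$.

To construct it, we use the pairing on $n=2M$ nodes with the plane waves
\begin{equation}
\psi_b(\ell)=\eE^{\ir\theta_b\ell},\qquad\theta_b=\frac{\phi+\pi(2b-M-1)}n,\qquad b=1,\dots,M .
\end{equation}
They satisfy \eqref{qp} and $\sum_jE_j\psi_b=2\cos\theta_b\,\psi_b$. By \eqref{act}, the functional $v\mapsto\langle v|\psi_1,\dots,\psi_M\rangle$ is a left eigenvector of $H$, with eigenvalue $2\cos(\phi/n)/\sin(\pi/n)$. Vandermonde's identity gives
\begin{equation}\label{vdm}
\det\big(\psi_b(\ell_a)\big)=\eE^{\ir\phi\sum_a\ell_a/n}\prod_{a<b}2\ir\sin\tfrac\pi n(\ell_b-\ell_a).
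\end{equation}
For $\alpha\ge2$, all the terms of \eqref{pair} then have the same phase, so the eigenvalue is the Perron root. This root is simple and continuous for all $\alpha>0$. The set of $\alpha$ for which it equals our eigenvalue is thus open and closed, and is all of $(0,\infty)$.

It remains to normalise. The state $v_0$ has a single transversal, whose Vandermonde product has modulus $M^{M/2}$. For an arc $a=(i_a,j_a)$, set $\bar\ell_a=(i_a+j_a-1)/2$, and note that $\sum_a\bar\ell_a=M(k+M)$. We conclude that, for every link state $v$ and every $\alpha>0$,
\begin{equation}\label{exact}
\boxed{\;C(v)=M^{-M/2}\sum_{(\ell_a)\in\prod_aF_a}\ \prod_a\eE^{\ir\phi(\ell_a-\bar\ell_a)/n}\prod_{a<b}s(\ell_a-\ell_b),\qquad s(t)=2\big|\sin\tfrac{\pi t}n\big|.\;}
\end{equation}
This is a Coulomb gas with one particle in each inner face of $v$.

\subsection{Factorised form}

We now apply \eqref{exact} to $C_\sigma$. The particle under a simple arc of the background cannot move, and we call its gap \emph{frozen}. The other gaps form the \emph{segments}
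\begin{equation}
\Sigma_r=\{y_r,y_r+2,\dots,y_{r+1}-1\},
\end{equation}
one for each gap $r$ of $\sigma$. The particle of an arc $a$ of $\sigma$ ranges over the union $\Sigma(a)$ of the $\Sigma_r$ with $r\in F_a$.

Define $L(t)=\log s(t)$ for $t\not\equiv0$ modulo $n$, and $L(0)=\log(4/n)$. With this choice, the sums of $L$ over the even and over the odd residues both equal $\log2$. The Fourier transform of $L$ therefore vanishes at $\pi$, and there is a positive, even, $n$-periodic function $g$ such that
\begin{equation}\label{gdef}
\log g(t-1)+2\log g(t)+\log g(t+1)=L(t).
\end{equation}
We are free to choose $g(0)$, and do so in \eqref{gasy}. Summing over a period gives $\sum_t\log g(t)=\frac12\log2$.

Let $\chi$ be the indicator function of the frozen gaps. Then $\chi(y-1)+\chi(y)$ equals $0$ if $y$ is a leg and $1$ otherwise. Inserting \eqref{gdef}, we obtain
\begin{align}
\sum_{\ell'}\chi(\ell')L(\ell-\ell')&=\log2-\sum_{r=1}^{2N}\log\big[g(\ell-y_r)g(\ell+1-y_r)\big],\label{pot}\\
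\sum_{\ell,\ell'}\chi(\ell)\chi(\ell')L(\ell-\ell')&=(M-2N)\log2+\sum_{r,r'=1}^{2N}\log g(y_r-y_{r'}).\label{self}
\end{align}
The first line is the interaction of a mobile particle with the frozen ones. The mutual interaction of the frozen particles is half of the second line, after the diagonal terms $(M-N)L(0)$ are subtracted. This yields
\begin{equation}\label{fact}
C_\sigma=\Big(\frac{2g(0)}{\sqrt n}\Big)^N\prod_{r<r'}g(y_{r'}-y_r)\sum_{\ell_a\in\Sigma(a)}\ \prod_{a=1}^N\rho(\ell_a)\,\eE^{\ir\phi(\ell_a-\bar\ell_a)/n}\prod_{a<b}s(\ell_a-\ell_b),
\end{equation}
where
\begin{equation}\label{rho}
\rho(\ell)=\prod_{r=1}^{2N}\frac1{g(\ell-y_r)g(\ell+1-y_r)}=\frac12\prod_{\ell'\text{ frozen}}s(\ell-\ell').
\end{equation}

We also need \eqref{fact} in terms of the pairing. Let $\mathcal P_N$ be the span of the $N$ functions $P_b(\ell)=\eE^{\ir(\phi+\pi(2b-N-1))\ell/n}$. To each $P\in\mathcal P_N$, we associate the column
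\begin{equation}\label{col}
h_P(r)=\frac2n\sum_{\ell\in\Sigma_r}\rho(\ell)P(\ell).
\end{equation}
Using Vandermonde's identity once more, we find
\begin{align}
C_\sigma&=K\,\langle\sigma|h_{P_1},\dots,h_{P_N}\rangle,\label{det}\\
K&=\ir^{-N(N-1)/2}\,\eE^{\ir\phi(N-\sum_ry_r)/(2n)}\big(\sqrt n\,g(0)\big)^N\prod_{r<r'}g(y_{r'}-y_r).\notag
\end{align}
A change of basis in $\mathcal P_N$ only modifies $K$, which remains independent of $\sigma$.

\section{Lattice correlators for single and double entry points}\label{s4}

\subsection{The function $g$ at large $n$}

In terms of the Barnes function $G$, define
\begin{equation}
g_\infty(t)=2^{1/4}\,\frac{G\big(\frac{|t|+1}2\big)G\big(\frac{|t|+3}2\big)}{G\big(\frac{|t|}2+1\big)^2}.
\end{equation}
It satisfies $g_\infty(t)=|t|^{1/4}(1+\Oc(1/|t|))$ and
\begin{equation}\label{gg}
g_\infty(t)g_\infty(t+1)=\sqrt2\,\frac{\Gamma(\frac t2+1)}{\Gamma(\frac t2+\frac12)},\qquad t\ge0 .
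\end{equation}
Hence $g_\infty(t-1)g_\infty(t)^2g_\infty(t+1)$ equals $|t|$ for $t\neq0$ and $2/\pi$ for $t=0$. We choose $g(0)=(2\pi/n)^{1/4}g_\infty(0)$ and claim that
\begin{equation}\label{gasy}
g(t)=\Big(\frac{2\pi}n\Big)^{1/4}g_\infty(t)\Big(\frac{\sin(\pi t/n)}{\pi t/n}\Big)^{1/4}\big(1+\Oc(n^{-2})\big),\qquad|t|\le\tfrac{3n}4 .
\end{equation}
Indeed, the function $R=\log g-\log[(2\pi/n)^{1/4}g_\infty]$ is even, vanishes at $0$, and solves
\[
R(t-1)+2R(t)+R(t+1)=\xi(t),\qquad\xi(t)=\log\frac{\sin(\pi t/n)}{\pi t/n}.
\]
The function $\xi/4-\xi''/16$ solves the same equation up to $\Oc(n^{-4})$. The difference between the two, multiplied by $(-1)^t$, is even, is $\Oc(n^{-2})$ at $t=0$, and has second differences $\Oc(n^{-4})$. It is therefore $\Oc(n^{-2})$ in the whole range, which proves \eqref{gasy}.

\subsection{Asymptotic behaviour}

Let all the $d_i$ belong to $\{1,2\}$, and write $S(w)=2|\sin\pi w|$. We attach a measure $\mu_r$ to each gap $r$ of $\sigma$. If $r$ separates two consecutive entry points, $\mu_r$ is the measure $\prod_iS(w-\tau_i)^{-d_i/2}\dd w$ on the interval between them. If $r$ lies inside the double entry point $i$, it is the point mass at $\tau_i$ of weight $\frac12\prod_{j\ne i}S(\tau_i-\tau_j)^{-d_j/2}$. With $\bar w_a$ the mean of the positions of the two ends of the arc $a$, we define
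\begin{equation}\label{J}
\J_\sigma(\tau)=\prod_{i<j}S(\tau_j-\tau_i)^{d_id_j/4}\sum_{(r_a)\in\prod_aF_a}\int\prod_{a<b}S(w_a-w_b)\prod_{a=1}^N\eE^{\ir\phi(w_a-\bar w_a)}\,\dd\mu_{r_a}(w_a).
\end{equation}
As in \eqref{det}, this is a prefactor times a pairing whose columns are one-dimensional integrals. These diverge logarithmically at the double entry points. They are defined by cutting them at a distance $\varepsilon$, dropping the term in $\log\varepsilon$ and letting $\varepsilon\to0$.

We compare them with the columns \eqref{col}. By \eqref{gasy}, a single entry point contributes to $\rho(\ell)$ the factor $s(t-\frac12)^{-1/2}(1+\Oc(1/(1+|t|)))$, where $t=\ell-x_i$ and $|t|\le n/2$. The singularity is integrable, and replacing the sum by the integral produces an error $\Oc(n^{-1/2})$.

By \eqref{gdef}, a double entry point contributes exactly $\eE^{-L(\ell-x_i-1)}$. Let $B$ be the value at $\tau_i$ of the remaining factors of $\rho P$. The interior gap then gives $\frac2n\cdot\frac n4B=\frac12B$, which is the point mass. On each adjacent segment, we subtract the pole and use
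\[
\sum_{t\le t_0,\ t\text{ odd}}\frac1t=\frac12(\log2t_0+\gamma)+\Oc(1/t_0),
\]
where $\gamma$ is Euler's constant. The sum is found to equal the integral cut at the distance $\varepsilon_n=\eE^{-\gamma}/(2n)$, up to $\Oc(n^{-1+\epsilon})$. This is the regularised integral plus $\lambda_n\cdot\frac12B$, with
\begin{equation}
\lambda_n=\frac{\log2n+\gamma}\pi .
\end{equation}
Thus, if $j$ is the interior gap, the lattice column is obtained by applying $1+\lambda_nE_j$ to the regularised one. By \eqref{group}, this operator can be transferred to $\sigma$.

Finally, in the prefactor $K$, we have $\sqrt n\,g(0)g(1)=2$ for each double entry point, and $\sqrt n\,g(0)=An^{1/4}$. Denoting by $e^{(i)}$ the generator that acts on the two legs of the entry point $i$, we arrive at
\begin{equation}\label{asy}
\boxed{\;C_\sigma=2^{p_2}\big(An^{1/4}\big)^{p_1/2}\Big[\J_{\Lambda_n\sigma}(\tau)+\Oc(n^{-1/2+\epsilon})\Big],\qquad\Lambda_n=\prod_{i:\,d_i=2}\big(1+\lambda_ne^{(i)}\big),\;}
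\end{equation}
where $A=2^{1/2}\pi^{3/4}G(\frac12)^2$.

For two single entry points, \eqref{asy} is the integral formula of \cite[Section 3.3]{MDJ}. For two double entry points at a distance $\tau$, joined by two nested arcs, it gives
\begin{equation}\label{mumu}
C_{\mu\mu}(\tau)=2\int_{\varepsilon_n}^\tau\frac{\cos\phi w}{\sin\pi w}\,\dd w+\Oc(n^{-1/2+\epsilon}),
\end{equation}
in agreement with \cite[Section 4.3]{MDJ}.

We record one consequence for later use. Suppose that all the entry points are single and that $\sigma$ joins them in consecutive pairs. Then $|\sum_a(w_a-\bar w_a)|<\frac12$, so the integrand in \eqref{J} has a positive real part. In this case, $C_\sigma$ is of exact order $n^{p_1/8}$ for every $\alpha>0$.

\section{Lattice correlators for general entry points}\label{s5}

Write $d_i=d_i'+2\nu_i$ with $d_i'\in\{1,2\}$. The \emph{reduced} geometry has $d_i'$ legs at the same positions $x_i$, and its quantities carry a prime. A planar diagram from $d_i$ to $d'_i$ nodes acts on the legs of the $i$-th entry point of $\sigma$ by gluing.

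We prove in this section that, for each $d$, there is a linear combination $U_d$ of planar diagrams from $d$ to $d'$ nodes, with real coefficients depending only on $d$, such that
\begin{equation}\label{fusion}
\boxed{\;C_\sigma=C_{U\sigma}+\Oc\big(n^{p_1/8-1/2+\epsilon}\big),\qquad U=U_{d_1}\otimes\dots\otimes U_{d_p},\;}
\end{equation}
for all $p$, $\sigma$ and $\alpha>0$. Here $U_1$ and $U_2$ are the identity, and $C_{U\sigma}$ is given by \eqref{asy}. In particular, $n^{-p_1/8}C_\sigma$ is a polynomial in $\log n$ of degree at most $p_2$, up to a vanishing error.

\subsection{Local and global columns}

The frozen gaps of the reduced geometry are those of the original one, together with
\[
Z=\bigcup_iZ_i,\qquad Z_i=\{x_i+d_i'+1,\,x_i+d_i'+3,\,\dots,\,x_i+d_i-1\}.
\]
Set $\Pi(\ell)=\prod_{z\in Z}2\sin\frac\pi n(z-\ell)$. By \eqref{rho}, $\rho'=\rho\,|\Pi|$ outside $Z$. We use the basis of $\mathcal P_N$ formed by the $N'$ functions $\Pi P'_b$ and by the functions
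\begin{equation}
P_z(\ell)\propto\eE^{\ir\phi\ell/n}\,\Pi(\ell)\,\frac{\cos^{N'}\frac\pi n(z-\ell)}{\sin\frac\pi n(z-\ell)},\qquad z\in Z,
\end{equation}
normalised by $\frac2n\rho(z)P_z(z)=1$. We call the corresponding columns \emph{global} and \emph{local}. On $Z$, the global columns vanish and the local columns form the identity matrix.

Consider one entry point, drop its index $i$, and set $t=\ell-x$. Its segments are labelled $0,1,\dots,d$. The segments $1,\dots,d-1$ are the single gaps $t=1,\dots,d-1$, and we call them \emph{interior}. The segments $0$ and $d$ start with $t=0,-2,\dots$ and $t=d,d+2,\dots$. Let
\begin{equation}
\rho_d(t)=\prod_{r=1}^d\frac1{g_\infty(t-r)g_\infty(t+1-r)}=\Oc(|t|^{-d/2}).
\end{equation}
For a polynomial $X$ of degree less than $\nu$, define $f_X\in\R^{d+1}$ by
\begin{equation}
f_X(0)=\sum_{t=0,-2,\dots}\rho_d(t)X(t),\qquad f_X(d)=\sum_{t=d,d+2,\dots}\rho_d(t)X(t),
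\end{equation}
and $f_X(t)=\rho_d(t)X(t)$ in the interior. The summands are $\Oc(|t|^{-1-d'/2})$.

\paragraph{Local columns.} Let $z\in Z_i$, and let $X_z$ be the polynomial of degree $\nu-1$ that vanishes on the rest of $Z_i$ and has $\rho_dX_z=1$ at $z$. By \eqref{gasy}, in a small macroscopic neighbourhood of the entry point, the summand of the local column is $\rho_d(t)X_z(t)(1+\Oc((1+|t|)/n))$. Outside this neighbourhood, it is $\Oc(n^{-1-d'/2}\rho'(\ell))$, and $\sum_\ell\rho'(\ell)=\Oc(n\log n)$. Therefore
\begin{equation}\label{loc}
h_{P_z}=f_{X_z}+\Oc(n^{-1/2}\log n).
\end{equation}

\paragraph{Global columns.} Their entries are $\Oc(\log n)$. For $d$ odd, the interior entries are $\Oc(n^{-1/2})$, and we set $w=0$. For $d$ even, they equal a bounded multiple of
\begin{equation}
w(t)=\rho_d(t)\prod_{z\in Z_i}(z-x-t),\qquad1\le t\le d-1,
\end{equation}
up to $\Oc(n^{-1})$. We extend $w$ by $w(0)=w(d)=0$.

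For a column $h$, denote by $\bar h$ the result of applying $\partial_{d-1},\partial_{d-3},\dots,\partial_{d'+1}$ at each entry point under consideration. The function $\Pi$ changes sign at each point of $Z$, as does \eqref{del}. When all the entry points are reduced, we thus have exactly
\begin{equation}\label{red}
\overline{h_{\Pi P'_b}}=h'_{P'_b}.
\end{equation}

\subsection{Two identities for the local columns}

Using \eqref{gg} and the reflection formula for $\Gamma$, we find that on the segments
\begin{equation}
\rho_d(t)=\pm\,\varpi(t),\qquad\varpi(t)=\frac{\pi\,2^{-d/2}}{\Gamma(\frac{t+1}2)\Gamma(\frac{d+1-t}2)}.
\end{equation}
The sign is $+$ for $0\le t\le d$, and it alternates along $t=0,-2,\dots$ and along $t=d,d+2,\dots$. For a polynomial $Y$, set
\begin{equation}
F(t)=\frac{\pi\,2^{-d/2}\,Y(t)}{\Gamma(\frac t2)\Gamma(\frac{d-t}2)}.
\end{equation}
Then $F(t-1)+F(t+1)=\varpi(t)X(t)$, where
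\[
X(t)=\tfrac{t-1}2\,Y(t-1)+\tfrac{d-1-t}2\,Y(t+1).
\]
The map $Y\mapsto X$ sends $t^k$ to $(\frac d2-1-k)t^k$ plus lower terms. It is therefore a bijection on polynomials of degree less than $\nu$. For these, $F(t)\to0$ as $|t|\to\infty$, and the two sums in $f_X$ telescope to $F(1)$ and $F(d-1)$. Since $F(0)=F(d)=0$, we obtain the first identity,
\begin{equation}\label{id1}
f_X=\sum_{j=1}^{d-1}F(j)\,u_j .
\end{equation}

For $f=\sum_{j=1}^{d-1}F_ju_j$ and $h\in\R^{d+1}$, define
\begin{equation}
[f,h]=\sum_{j=1}^{d-1}(-1)^jF_j\,h(j).
\end{equation}
If $h=\varpi\tilde X$ in the interior, the duplication formula for $\Gamma$ gives
\[
[f_X,h]\ \propto\ \sum_{j=1}^{d-1}\frac{(-1)^j\,Y(j)\tilde X(j)}{(j-1)!\,(d-1-j)!}.
\]
This is a finite difference of order $d-2$, and it vanishes if $\deg Y\tilde X<d-2$. The condition holds for $\deg\tilde X<\nu$, and also for $\deg\tilde X=\nu$ when $d$ is even. This gives the second identity,
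\begin{equation}\label{id2}
[f_X,f_{\tilde X}]=0,\qquad[f_X,w]=0 .
\end{equation}

\subsection{Removing the legs two at a time}

Let $f_1,\dots,f_\nu$ be the vectors $f_{X_z}$ of one entry point with $d\ge3$. They lie in the span of $u_1,\dots,u_{d-1}$, they satisfy \eqref{id2}, and their restrictions to the interior are linearly independent. Let the other columns $h$ be proportional to $w$ in the interior. We show that there is a combination $U_d$, depending only on $d$, such that
\begin{equation}\label{elim}
\langle\sigma|f_1,\dots,f_\nu,h,\dots\rangle=\pm\langle U_d\sigma|\bar h,\dots\rangle ,
\end{equation}
with a sign that is independent of $\sigma$ and of the columns $h$.

For $1\le j\le d-1$, the map $1+tE_j$ adds $tf(j)$ to $f(j\pm1)$ and to the coefficient $F_j$. Because $f(j)=F_{j-1}+F_{j+1}$, it preserves $[\,\cdot\,,\cdot\,]$. It acts invertibly on the interior values and fixes every column that vanishes in the interior.

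The vector $f_1$ has a non-zero interior value. Applying such maps with small $t\neq0$, we first make all its interior values non-zero, and then all its coefficients $F_j$. We next cancel $F_1,\dots,F_{d-2}$ in turn, using $E_1,\dots,E_{d-2}$. This is possible since $f_1(j)=F_{j+1}\ne0$ once $F_{j-1}=0$. At the end, $f_1$ is a non-zero multiple of $u_{d-1}$. By \eqref{group}, these operations are compensated by acting on $\sigma$ with factors $1-te_j$.

Now $[u_{d-1},h]=\pm h(d-1)$. By \eqref{id2}, the transformed vectors $f_b$ and $w$ vanish at $d-1$, and hence so do all the columns. We may therefore apply \eqref{cap}, which removes $f_1$ and two legs.

The remaining vectors satisfy the same hypotheses with $d-2$ legs. Indeed, $f_b(d-1)=0$ means that $F_{d-2}=0$, so $\partial_{d-1}f_b=\sum_{j\le d-3}F_ju_j$ and the brackets are unchanged. Moreover, a combination of $f_2,\dots,f_\nu$ that vanishes on $1,\dots,d-3$ is proportional to $u_{d-1}$ in the old interior, and must be trivial. We can thus repeat the procedure $\nu$ times.

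A column that vanishes in the interior has simply been sent to $\bar h$. This proves \eqref{elim} for $d$ odd. For $d$ even, $w$ has been sent to a vector $w'\in\R^3$, which we compare with $\bar w$. The sums
\[
\sum_{r\text{ even}}(-1)^{r/2}w(r),\qquad\sum_{r\text{ odd}}(-1)^{(r-1)/2}w(r)
\]
are preserved by $1+tE_j$, and by $\partial_{d-1}$ when $w(d-1)=0$. They therefore agree for $w'$ and $\bar w$. It follows that $w'-\bar w$ is a multiple of $u_1$ and that $w'(1)=w(1)\ne0$. One last map $1+tE_1$ sends $w'$ to $\bar w$, which completes the proof of \eqref{elim}.

\subsection{Asymptotic behaviour}

In \eqref{det}, we replace the local columns by the vectors $f_{X_z}$, and the interior entries of the global columns by the corresponding multiples of $w$. This changes the pairing by $\Oc(n^{-1/2+\epsilon})$. We then apply \eqref{elim} at each entry point in turn. This is allowed because the vectors $f_{X_z}$ of one entry point vanish in the interior of the others, and only change sign when those are reduced. With \eqref{red}, we find
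\begin{equation}\label{almost}
C_\sigma=\pm\tilde K\Big[\langle U\sigma|h'_{P'_1},\dots,h'_{P'_{N'}}\rangle+\Oc(n^{-1/2+\epsilon})\Big],
\end{equation}
where $\tilde K$ is the prefactor in the new basis, and the sign does not depend on $\sigma$.

To fix the normalisation, let $\iota$ insert $\nu_i$ simple arcs to the right of the legs of each reduced entry point. Let $\sigma_0$ be the reduced pattern in which each double entry point is a simple arc and the single ones are joined in consecutive pairs. The patterns $\iota\sigma_0$ and $\sigma_0$ define the same lattice state. By the end of Section~\ref{s4}, its correlator is of exact order $n^{p_1/8}$, as is $K'$.

Every transversal of $\iota\sigma_0$ contains $Z$. Expanding along these rows shows that its exact pairing equals $\pm\langle\sigma_0|h'_{P'_1},\dots,h'_{P'_{N'}}\rangle$, so $\tilde K=\pm K'$. Equation \eqref{almost} thus reads
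\[
C_\sigma=\pm C_{U\sigma}+\Oc(n^{p_1/8-1/2+\epsilon}).
\]
The composition $U_d\iota$ is a number $\kappa_d$ for $d$ odd, and has the form $\kappa_d+\kappa'_de_1$ for $d$ even. Taking $\sigma=\iota\sigma_0$ gives $\pm\prod_i\kappa_{d_i}=1$. Hence $\kappa_d\neq0$, and dividing $U_d$ by $\kappa_d$ yields \eqref{fusion}.

\paragraph{Sharpness of the exponent.} For $\alpha\ge2$, all the terms of \eqref{fact} are positive. Moving a particle from $j\pm1$ to an empty interior gap $j$ changes a term by a bounded factor, so \eqref{act} gives $C_{e_j\sigma}=\Oc(C_\sigma)$. By creating simple arcs one at a time inside the entry points, we reach a non-zero multiple of a state with $p_1$ single entry points and no others. Its correlator is of order $n^{p_1/8}$ by \eqref{asy}. The limiting polynomial in $\log n$ is therefore non-zero for every $\sigma$ when $\alpha\ge2$. Its coefficients are entire in $\phi$, so for given $\sigma$ and $\tau$ it can vanish only for a discrete set of $\alpha<2$.

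\section{Conformal correlators}\label{s6}

According to \eqref{asy}, the dependence on $n$ at the entry point $i$ is through the operator $n^{-\hat\Delta_i}$, where
\begin{equation}\label{weights}
\hat\Delta_i=-\tfrac18\quad\text{if }d_i=1,\qquad\hat\Delta_i=-\tfrac1\pi e^{(i)}\quad\text{if }d_i=2 .
\end{equation}
The second weight is nilpotent and describes a Jordan cell of rank two. We now show that the same operators appear in the level-two null-vector equation. Set $z_i=\pi\tau_i$ and $\Delta=(\phi^2/\pi^2-1)/8$. For each single entry point $j$, we claim that
\begin{equation}\label{bpz}
\Big[\frac{\partial^2}{\partial z_j^2}+\frac12\sum_{k\ne j}\cot(z_k-z_j)\frac\partial{\partial z_k}+2\Delta+\frac3{16}\Big]\J_\sigma=\frac12\sum_{k\ne j}\frac{\J_{\hat\Delta_k\sigma}}{\sin^2(z_k-z_j)} .
\end{equation}
This is the equation expected on the cylinder with a bulk field of weight $\Delta$ at infinity. The value of $\Delta$ is the one found for two points in \cite{MDJ}.

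The derivation follows the screening argument \cite{DF,Dub,Zh}, with additional boundary terms. Up to a constant, each integrand in \eqref{J} has the form
\[
\Psi=\eE^{\ir(\phi/\pi)\sum_kq_kz_k}\prod_{k<l}|\sin(z_k-z_l)|^{q_kq_l},\qquad\sum_kq_k=0 .
\]
Here the $z_k$ include the integration variables $\pi w_a$, which have charge $q=1$. Single entry points have $q=-\frac12$. Double entry points have $q=0$ if they carry a point mass and $q=-1$ otherwise. With $h_k=q_k(q_k+1)/2$, we have
\begin{equation}\label{ident}
\frac{\partial^2\Psi}{\partial z_j^2}+\frac12\sum_{k\ne j}\Big(\cot(z_k-z_j)\frac{\partial\Psi}{\partial z_k}-\frac{h_k\Psi}{\sin^2(z_k-z_j)}\Big)=\Big(\frac1{16}-\frac{\phi^2}{4\pi^2}\Big)\Psi .
\end{equation}
To check this, divide by $\Psi$ and write $t_k=\cot(z_j-z_k)$. The terms linear in $\phi$ cancel, the coefficient of $t_k^2$ vanishes by the definition of $h_k$, and the mixed terms become constants because $(t_k-t_l)\cot(z_k-z_l)=t_kt_l+1$. The constant then follows from $\sum_{k\ne j}q_k=\frac12$.

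For an integration variable $z$, we have $h=1$, and its term in \eqref{ident} is the total derivative $\frac12\partial_z(\cot(z-z_j)\Psi)$. We integrate \eqref{ident}, cutting the integrals at a distance $\varepsilon$ in $z$ from the double entry points. At the single entry points, the exponents are half-integers. The integrals may there be defined by analytic continuation in the exponents, and they produce no boundary terms.

At a cut $z=z_k\pm\varepsilon$, the total derivative and the motion of the endpoint with $z_k$ together contribute
\[
\pm\tfrac12\big[\cot(z_k\pm\varepsilon-z_j)-\cot(z_k-z_j)\big]\Psi=-\frac{\varepsilon\Psi}{2\sin^2(z_k-z_j)}\big(1+\Oc(\varepsilon)\big).
\]
Including the Jacobian $\dd w=\dd z/\pi$, the quantity $\varepsilon\Psi$ tends to $1/\pi$ times the integrand in which the particle sits on the point mass. By \eqref{act}, the sum of these terms is $-\J_{e^{(k)}\sigma}/(2\pi\sin^2(z_k-z_j))$, with the integrals still cut. Both sides are polynomials in $\log\varepsilon$ up to vanishing terms, and comparing their regularised parts gives \eqref{bpz}.

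\section{Fusion and structure constants}\label{s7}

\subsection{Entry points with three and four legs}

Once \eqref{fusion} is known, the first $U_d$ can be found by inserting a simple arc. Let $\iota_j$ insert one at the positions $j$ and $j+1$. An arc at either end of an entry point only shifts it by at most two nodes. For $d=3$, this gives $U_3\iota_1=U_3\iota_2=1$, and therefore
\begin{equation}
U_3=c_1+c_2 .
\end{equation}

For $d=4$, we similarly have $U_4\iota_1=U_4\iota_3=1$. Here we use that a combination of $1$ and $e_1$ is determined by its correlators, as is seen by testing it on the two link states of a lone double entry point.

The insertion $\iota_2$ leaves two legs at a distance $3$, and we repeat the calculation of Section~\ref{s4} for them. The prefactor is multiplied by $g_\infty(3)/g_\infty(1)=4/\pi$. The two gaps between the legs again have total mass $\frac12B$. On the adjacent segments, the pole becomes $\frac12(|t-1|^{-1}+|t-3|^{-1})$, which lowers the harmonic sum by $\frac12$ and thus $\lambda_n$ by $1/\pi$. Hence $U_4\iota_2=\frac4\pi(1-\frac1\pi e_1)$.

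There are five diagrams from four nodes to two. Three are the caps $c_1,c_2,c_3$. The other two, $b_1$ and $b_2$, close the four legs as $(12)(34)$ and $(14)(23)$ respectively, and then create a simple arc. The three conditions above have the unique solution
\begin{equation}\label{U4}
U_4=\frac2\pi(c_1+c_3)+c_2-\frac4{\pi^2}\,b_1-\frac2\pi\,b_2 .
\end{equation}

\subsection{The fields $\omega$ and $\tilde\omega$}

In \cite{MDJ}, the field $\omega$ is a double entry point with one leg going to each side, and $\tilde\omega$ is its analogue with two legs going to each side. We denote their one- and two-point correlators by $C_\omega$, $C_{\omega\omega}$, $C_{\tilde\omega}$ and $C_{\tilde\omega\tilde\omega}$, and write $\simeq$ for equality up to $\Oc(n^{-1/2+\epsilon})$.

In $C_{\tilde\omega}$, two nested arcs pass around the back. The diagrams $c_1,c_3,c_2,b_1,b_2$ give $1,1,\alpha C_\omega,0,\alpha^2$, so that
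\begin{equation}\label{one}
C_{\tilde\omega}\simeq\alpha\,C_\omega+\frac{4-2\alpha^2}\pi,\qquad C_\omega\simeq\int_{\varepsilon_n}^{1-\varepsilon_n}\frac{\cos\phi(w-\frac12)}{\sin\pi w}\,\dd w .
\end{equation}
As a check, the same relation follows from the finite-size sum for two nested arcs in \cite[Section 4.2]{MDJ}, evaluated at $x=n-1$.

The computation of $C_{\tilde\omega\tilde\omega}$ was proposed in \cite[Section 7.2]{MDJ}. Set $Q(\tau)=C_{\mu\mu}(\tau)+C_{\mu\mu}(1-\tau)$ and apply \eqref{U4} at the first point. The diagrams $c_1$ and $c_3$ together give $Q$, the diagram $b_1$ gives $1$, and $b_2$ gives $C_{\tilde\omega}$. For $c_2$, we apply \eqref{U4} again at the second point and obtain $\frac2\pi Q+\alpha C_{\omega\omega}-\frac4{\pi^2}-\frac{2\alpha}\pi C_\omega$. The total is
\begin{equation}\label{two}
C_{\tilde\omega\tilde\omega}(\tau)\simeq\alpha\,C_{\omega\omega}(\tau)+\frac4\pi\,Q(\tau)-\frac{4\alpha}\pi\,C_\omega+\frac{4(\alpha^2-4)}{\pi^2}.
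\end{equation}

By \eqref{mumu}, $Q$ depends on $\tau$ unless $\alpha=2$. It grows at most as $|\log\tau|$ for small $\tau$, whereas $C_{\omega\omega}$ grows as $\log^2\tau$ \cite{MDJ}. For $\alpha\ne2$, the two-point function of $\tilde\omega$ is therefore not a multiple of that of $\omega$, even up to terms independent of $\tau$. Nevertheless, it contains no new function.

By \eqref{fusion}, the latter statement holds for any number of nested arcs and inside any correlator. At leading order, every even entry point is a combination of double entry points, wired in different ways, and of the identity. It contributes at most one power of $\log n$. In this sense, the infinite family of logarithmic fields contemplated in \cite{MDJ} does not arise.

\subsection{The fields $\mu$}

The fields $\mu$ are the two ends of a pair of nested arcs. To probe one of them alone, \cite[Section 8]{MDJ} suggests joining a double entry point at $\tau_1$ to single ones at $\tau_2$ and $\tau_3$, with $\sigma=(14)(23)$. Since $e_1\sigma=(12)(34)$, formula \eqref{asy} gives
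\begin{equation}\label{five}
C_\sigma=An^{1/4}\Big[2\J_\sigma(\tau_1,\tau_2,\tau_3)+\frac{\log2n+\gamma}\pi\,\J_{(12)}(\tau_2,\tau_3)+\Oc(n^{-1/2+\epsilon})\Big].
\end{equation}
The function $\J_{(12)}$ is positive, and the mirror image of \eqref{five} holds for the other field $\mu$. Both ends of the double arc are thus logarithmic, with the same coupling $1/\pi$.

The asymmetry in \cite{MDJ} came from the need to cancel the product $\lambda_1\lambda_2$ of the two logarithmic couplings. By \eqref{weights}, this product should be read as the operator $e^{(1)}e^{(2)}/\pi^2$ acting on the link state. On two nested arcs, it closes a contractible loop and vanishes, although neither factor does. On the link state of $C_{\omega\omega}$, it closes a non-contractible loop and gives $\alpha/\pi^2$. This is precisely the value of $\lambda^2$ found in \cite{MDJ}. The dependence of this coupling on $\alpha$ therefore comes from the way the legs are joined. The local data $A$, $\lambda_n$ and $U_d$ do not depend on $\alpha$.

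\section{Discussion and conclusion}\label{s8}

We have computed the correlator of every link state on the boundary of the semi-infinite cylinder, and its leading asymptotics for any fixed set of entry points. The results are organised by the Temperley-Lieb algebra. The generator $e_j$ plays the role of the nilpotent part of the conformal weight, and the combinations $U_d$ play the role of fusion coefficients. The refined partition functions, in which the connectivity of the legs inside the cylinder is prescribed, follow from our formulas whenever the Gram matrix is invertible.

Our statements concern lattice correlators and their limits. We have not constructed Virasoro modules for the limiting fields. Formula \eqref{fusion} also keeps only the leading fusion channel. The fields of weight $\Delta_{1,d+1}$ with $d\ge3$ should appear in its error term, and the exact sum \eqref{fact} is a natural starting point for extracting them. Finally, the pairing \eqref{pair} relies on the vanishing weight of the contractible loops. Other loop weights and blobbed boundaries, both suggested in \cite{MDJ}, are not covered by this method.

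\begin{thebibliography}{99}

\bibitem{BPZ} A.A.~Belavin, A.M.~Polyakov and A.B.~Zamolodchikov. Infinite conformal symmetry in two-dimensional quantum field theory. \emph{Nucl.~Phys.~B}, 241:333--380, 1984.

\bibitem{Gur} V.~Gurarie. Logarithmic operators in conformal field theory. \emph{Nucl.~Phys.~B}, 410:535--549, 1993.

\bibitem{PR} P.A.~Pearce and J.~Rasmussen. Solvable critical dense polymers. \emph{J.~Stat.~Mech.}, P02015, 2007.

\bibitem{MDJ18} A.~Morin-Duchesne and J.L.~Jacobsen. Two-point boundary correlation functions of dense loop models. \emph{SciPost Phys.}, 4:034, 2018.

\bibitem{MDJ} A.~Morin-Duchesne and J.L.~Jacobsen. Logarithmic correlation functions for critical dense polymers on the cylinder. arXiv:1907.05499.

\bibitem{KW} R.W.~Kenyon and D.B.~Wilson. Boundary partitions in trees and dimers. \emph{Trans.~Amer.~Math.~Soc.}, 363:1325--1364, 2011.

\bibitem{LPW} M.~Liu, E.~Peltola and H.~Wu. Uniform spanning tree in topological polygons, partition functions for SLE(8), and correlations in $c=-2$ logarithmic CFT. arXiv:2108.04421.

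\bibitem{KLPR} A.~Karrila, A.~Lafay, E.~Peltola and J.~Roussillon. Planar UST branches and $c=-2$ degenerate boundary correlations. arXiv:2410.09800.

\bibitem{IK} K.~Izyurov and M.~Khristoforov. Asymptotics of the determinant of discrete Laplacians on triangulated and quadrangulated surfaces. arXiv:2007.08941.

\bibitem{DF} V.S.~Dotsenko and V.A.~Fateev. Conformal algebra and multipoint correlation functions in $2d$ statistical models. \emph{Nucl.~Phys.~B}, 240:312--348, 1984.

\bibitem{Dub} J.~Dub\'edat. Euler integrals for commuting SLEs. arXiv:math/0507276.

\bibitem{Zh} J.~Zhang. Multiple radial SLE($\kappa$) and quantum Calogero-Sutherland system. arXiv:2505.14762.

\bibitem{Lam} T.~Lam. Electroid varieties and a compactification of the space of electrical networks. arXiv:1402.6261.

\bibitem{CGS} S.~Chepuri, T.~George and D.E.~Speyer. Electrical networks and Lagrangian Grassmannians. arXiv:2106.15418.

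\bibitem{BGKT} B.~Bychkov, V.~Gorbounov, A.~Kazakov and D.~Talalaev. Electrical networks, Lagrangian Grassmannians and symplectic groups. arXiv:2109.13952.

\bibitem{PRV} P.A.~Pearce, J.~Rasmussen and S.P.~Villani. Solvable critical dense polymers on the cylinder. \emph{J.~Stat.~Mech.}, P02010, 2010.

\end{thebibliography}

\end{document}
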